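# Optimal Convergence Rate of Quantum Annealing in the Transverse Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the transverse field may be decreased if quantum annealing, governed by the Schrödinger equation, is to succeed for every Ising cost function of $N\ge3$ spins. The schedule $\Gamma(t)=c\,t^{-1/(2N-2)}$ leads to the ground state with probability $1-O(N^2/c^2)$ for all cost functions of range at most $N$. Under any monotone schedule that decays faster, the worst-case probability is at most $1/2$, even for nearest-neighbor chains. The exponent is therefore optimal. It improves on the rigorous value $1/(3N-2)$ and the approximate value $1/(2N-1)$ obtained earlier. If a residual energy $\epsilon$ is tolerated, the shortest worst-case annealing time among all monotone schedules is of exact order $\epsilon^{-(2N-3)}$ at fixed $N$, and $\Gamma(t)=c/\sqrt t$ attains it. In the same worst-case sense, thermal annealing fails under every power law and needs a time exponential in $1/\epsilon$.

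## I. INTRODUCTION

Simulated annealing (SA) searches for the minimum of a cost function by gradually removing thermal fluctuations [1]. Its limits are well understood. Geman and Geman showed that the schedule $T=c/\log t$ solves every problem of a given size and energy scale if $c$ is large [2]. Hajek proved a converse, so the logarithmic law cannot be improved [3].

Kadowaki and Nishimori replaced the temperature by a transverse field $\Gamma(t)$ and called the method quantum annealing (QA) [4]. For eight spins they found numerically that QA reaches the ground state with larger probability than SA under the same schedule. The schedule $c/\sqrt t$ worked well, although their single-spin solution showed that a small error survives at infinite time. They pointed out that no rigorous counterpart of the Geman–Geman bound was available.

Morita and Nishimori, using an idea of Somma *et al.* [5], bounded the energy gap below by a multiple of $\Gamma^N$. They inserted this into the leading-order adiabatic condition and obtained the schedule $\Gamma\propto t^{-1/(2N-1)}$ [6]. Kimura and Nishimori applied the rigorous adiabatic theorem of Ref. [7] and proved convergence, with arbitrarily small error, for exponents below $1/(3N-2)$ [8]. To our knowledge this is the best rigorous condition, and they left open what happens when it is violated. Adiabatic theorems with nearly inverse-square dependence on the gap exist [9,10], but an inverse-square law with the gap $\Gamma^N$ leads only to $1/(2N-1)$.

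The natural obstacle to fast annealing is an avoided crossing at weak field [11,12], of which the frustrated ring is a solvable example [13]. A small gap alone does not prove a converse, however. A schedule may excite the system beforehand and return to the ground state at the crossing, as optimized schedules for that ring do [14,15].

Here we find the optimal exponent, $1/(2N-2)$, and prove the converse for all monotone schedules, adiabatic or not. We also determine the optimal order of the annealing time at a prescribed accuracy. The gain in the exponent comes from tying the gap to the transverse magnetization. The converse comes from showing that one monotone schedule cannot treat nearly identical problems differently at many energy scales.

Section II defines the model and the measures of success. Section III states the results and proves the sufficient conditions. The converses are derived in Sec. IV from a solvable frustrated chain, and Sec. V discusses their scope. Technical proofs are collected in the Appendix.

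## II. TRANSVERSE ISING MODEL

The Hamiltonian is

$$
\mathcal H(\Gamma)=\mathcal H_0-\Gamma X,\qquad X=\sum_{i=1}^N\sigma_i^x,\qquad N\ge3, \tag{1}
$$

where $\mathcal H_0$ is diagonal in the $z$-representation, with entries $f(x)$ for $x\in\{\pm1\}^N$. Interactions of any order and degenerate minima are allowed. We fix the origin and unit of energy by $\min f=0$ and $\max f\le N$, and denote this class by $\mathcal C_N$. A *chain* is a cost function with only longitudinal fields and nearest-neighbor couplings on an open line.

A *schedule* for QA is a nonincreasing function $\Gamma(t)\ge0$ on $t>0$. Jumps and plateaus are allowed. The state obeys

$$
i\dot\psi=\mathcal H(\Gamma(t))\,\psi \tag{2}
$$

and starts from the uniform superposition $|+\rangle$. If $\Gamma$ diverges as $t\to0$, we start at a positive time and let it tend to zero. The limit exists up to a phase, because the generator is bounded in the frame rotating with the field.

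For SA we use the master equation of Ref. [4]. It starts from the uniform distribution, and each single-spin flip $x\to y$ has the rate

$$
\{1+\exp[(f(y)-f(x))/T(t)]\}^{-1}. \tag{3}
$$

We write $P_{\rm QA}(t)$ and $P_{\rm SA}(t)$ for the probability of a configuration with $f=0$. The probabilities of $f\le\epsilon$ are $P^\epsilon_{\rm QA}(t)$ and $P^\epsilon_{\rm SA}(t)$. As in Refs. [2,6,8], one schedule has to serve for all problems of the given size and energy scale.

For $\Gamma>0$ the ground state $\phi$ of (1) is unique and has positive components. Let $E\le0$ be its energy and $\Delta$ the gap. Let $R$ be the inverse of $\mathcal H-E$ on the complement of $\phi$, with $R\phi=0$. With a prime denoting $d/d\Gamma$, we have $\phi'=RX\phi$, and we define

$$
m=\langle\phi|X|\phi\rangle=-E',\qquad w=R\phi',\qquad q=\frac{\Gamma}{1+\Gamma}. \tag{4}
$$

Since $E$ is concave, $m$ is nondecreasing. We measure the departure from the stationary state by $d(t)=\min_\theta\|\psi(t)-e^{i\theta}\phi\|$.

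Throughout, $K$ denotes an absolute constant and $A$ a positive number not exceeding $K^N$. Constants $C$ may depend on $N$ and on other stated parameters. All three may change from line to line.

## III. CONVERGENCE RESULTS

The sufficient conditions rest on two estimates, proved in Appendices 1 and 2.

**Lemma 1.** *For every $f\in\mathcal C_N$ and $\Gamma>0$,*

$$
m\ge q,\qquad \Delta\ge \frac{m\,q^{N-1}}{A},\qquad \|w\|\le\frac{A}{m\,q^{2N-2}}. \tag{5}
$$

*For $\Gamma\ge N$ we also have*

$$
\|\phi'\|\le \frac{N}{2\Gamma^2},\qquad \|w\|\le\frac{N}{2\Gamma^3}. \tag{6}
$$

The first two inequalities recover the known gap of order $\Gamma^N$. The new information is that the gap can be this small only when $m$ is small, and then the transition matrix element is small too.

**Lemma 2.** *For any schedule and $t_a<t_b$,*

$$
d(t_b)\le d(t_a)+\int_{\Gamma(t_b)}^{\Gamma(t_a)}\|\phi'\|\,d\Gamma. \tag{7}
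$$

*Suppose that $\dot\Gamma=-\omega(t)\Gamma^k$ on $[t_a,t_b]$, where $\omega\ge0$ is smooth and monotone and $k$ is an integer with $0\le k\le2N$. Then, with suprema over this interval,*

$$
d(t_b)\le d(t_a)+A\,(\sup\omega)\,\sup\Gamma^k\|w\|. \tag{8}
$$

### A. Infinite annealing time

**Theorem 1.** *There is an absolute constant $K$ with the following properties.*

*(a) Let $\Gamma(t)=c\,t^{-\alpha}$ with $0<\alpha\le1/(2N-2)$. For every $f\in\mathcal C_N$ we have $d(t)\le KN/c$ at all times, and*

$$
\liminf_{t\to\infty}P_{\rm QA}(t)\ge1-(KN/c)^2. \tag{9}
$$

*(b) Let $\Gamma$ be any schedule with $\Gamma(t)\le c\,t^{-1/(2N-2)}$ for all large $t$. Then some chain in $\mathcal C_N$ with a unique ground state has*

$$
\limsup_{t\to\infty}P_{\rm QA}(t)\le\tfrac12+(Kc)^{N-1}. \tag{10}
$$

Thus the worst-case error of a power law tends to zero as $c\to\infty$ if and only if $\alpha\le1/(2N-2)$. For a larger exponent, (b) applies with every positive constant, and the worst-case success probability is at most $1/2$.

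*Proof of (a).* Let $K_1\ge1$ be an absolute constant, chosen below, and put $\Gamma_1=c/K_1$. We may assume $\Gamma_1\ge N$, since otherwise the claim is trivial for $K\ge2K_1$. While $\Gamma\ge\Gamma_1$, Eqs. (6) and (7) give $d\le N/(2\Gamma_1)$.

Afterwards we write $\dot\Gamma=-\omega\Gamma^{2N-1}$, where

$$
\omega=\alpha\,c^{-(2N-2)}(\Gamma/c)^{1/\alpha-2N+2}\le c^{-(2N-2)}
$$

is monotone. By Lemma 1, $\Gamma^{2N-1}\|w\|$ is at most $A(1+N)^{2N-1}$ for $\Gamma\le N$ and at most $N\Gamma_1^{2N-4}/2$ for $N\le\Gamma\le\Gamma_1$. Both bounds are at most $A\Gamma_1^{2N-4}$. Equation (8) then yields

$$
d(t)\le\frac{K_1N}{2c}+\frac{A}{K_1^{2N-4}c^2}.
$$

We choose $K_1$ so that $K_1^{2N-4}\ge A$ for all $N\ge3$, and obtain $d\le K_1N/c$.

Finally, $\langle\phi|\mathcal H_0|\phi\rangle=E+\Gamma m\le N\Gamma$. The weight of $\phi$ outside the minima of $f$ therefore vanishes as $\Gamma\to0$, which gives (9). ∎

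### B. Finite annealing time

We next allow a residual energy $\epsilon$. If all excited levels of $\mathcal H_0$ lie above $\epsilon$, this still means finding an exact ground state.

**Theorem 2.** *Let $0<\eta<1/2$.*

*(a) For each $0<\epsilon\le1$ there is a $c$, independent of $f$, such that the schedule $\Gamma(t)=c/\sqrt t$ gives $P^\epsilon_{\rm QA}(t)\ge1-\eta$ for every $f\in\mathcal C_N$ whenever*

$$
t\ge\eta^{-1/2}\left(\frac{KN}{\eta\epsilon}\right)^{2N-3}. \tag{11}
$$

*(b) There are $C,\epsilon_0>0$, depending only on $N$ and $\eta$, such that the following holds for $0<\epsilon\le\epsilon_0$. If a schedule gives $P^\epsilon_{\rm QA}(\tau)\ge\frac12+\eta$ for every chain in $\mathcal C_N$, then*

$$
\tau\ge\epsilon^{-(2N-3)}/C. \tag{12}
$$

The schedule in (b) may depend on $\epsilon$. Hence no monotone schedule improves on $c/\sqrt t$ by more than a factor independent of $\epsilon$.

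*Proof of (a).* Put $\rho=\eta\epsilon/4$. The function $\Gamma m(\Gamma)$ increases continuously from $0$ to $\infty$, so it equals $\rho$ at a unique field $\Gamma_*$. Since $m\le N$, we have $\Gamma_*\ge\rho/N$. This field is reached at a time $t_*\le c^2N^2/\rho^2$.

For $\Gamma_*\le\Gamma\le N$ we insert $m\ge\rho/\Gamma$ into (5) and find

$$
\Gamma^3\|w\|\le\frac{A}{\rho}(1+\Gamma)^4\left(1+\frac1\Gamma\right)^{2N-6}\le A\left(\frac N\rho\right)^{2N-5}.
$$

By (6), the last bound also holds for $\Gamma\ge N$. Since $\dot\Gamma=-\Gamma^3/(2c^2)$, Eq. (8) gives $d(t_*)\le\sqrt\eta/2$ for the choice

$$
c^2=A\,\eta^{-1/2}(N/\rho)^{2N-5}.
$$

With this choice, (11) implies $t\ge t_*$.

Beyond $t_*$ the evolution need not be adiabatic, and we use an energy argument of the type given by Callison *et al.* [16]. Suppose first that the state at $t_*$ is exactly $\phi$. Put $\tilde{\mathcal H}=\mathcal H(\Gamma_*)-E(\Gamma_*)\ge0$ and $s=\Gamma/(\Gamma_*-\Gamma)$. The operator

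$$
\mathcal H_0+s\tilde{\mathcal H}=(1+s)\mathcal H(\Gamma)-sE(\Gamma_*)
$$

commutes with $\mathcal H(\Gamma)$. Its expectation value therefore has the time derivative $\dot s\langle\tilde{\mathcal H}\rangle\le0$. Moreover $s\langle\tilde{\mathcal H}\rangle\to0$ as $t\downarrow t_*$, because $\langle\tilde{\mathcal H}\rangle=O((t-t_*)^2)$. At all later times we thus have

$$
\langle\mathcal H_0\rangle\le E(\Gamma_*)+\Gamma_*m(\Gamma_*)\le\rho .
$$

By Markov's inequality, the part of this state with $f>\epsilon$ has norm at most $\sqrt{\rho/\epsilon}=\sqrt\eta/2$. By unitarity the actual state differs from it by at most $\sqrt\eta/2$, up to a phase. The probability of $f>\epsilon$ is therefore at most $\eta$. ∎

### C. Comparison with simulated annealing

The slowness of SA is known [3,17]. For a direct comparison we record it in our normalization, with a short proof in Appendix 6.

**Proposition.** *Let $0<\eta<1/2$. If $T(t)=c\,t^{-\alpha}$ with any $c,\alpha>0$, some chain in $\mathcal C_N$ with a unique ground state has $P_{\rm SA}(t)\le\frac12+\eta$ at all times. If $0<\epsilon\le1/4$ and any temperature schedule gives $P^\epsilon_{\rm SA}(\tau)\ge\frac12+\eta$ for every chain in $\mathcal C_N$, then $\tau\ge\eta\,e^{\eta/(4\epsilon)}$.*

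Under the common schedule $\Gamma=T=c\,t^{-1/(2N-2)}$, the worst-case success probability of QA thus tends to 1 as $c\to\infty$, while that of SA never exceeds $1/2$.

## IV. SOLUTION OF THE FRUSTRATED-CHAIN PROBLEM

We now prove the converses. Consider the following relative of the frustrated ring [13]:

$$
\mathcal H_0=-\sum_{j=0}^NJ_jB_j,\qquad B_0=\sigma_1^z,\quad B_j=\sigma_j^z\sigma_{j+1}^z\ \ (0<j<N),\quad B_N=-\sigma_N^z. \tag{13}
$$

The product of all $B_j$ is $-1$, so a ground state breaks exactly one bond, a weakest one. We use two sets of couplings $(J_0,\dots,J_N)$, each with $N-2$ entries equal to 2, and attach two integers $r>\nu$ to each:

$$
\begin{aligned}
\text{Model I:}&\quad(1-\delta,2,\dots,2,3,1), & r&=N, & \nu&=2,\\
\text{Model II:}&\quad(1-\delta,2,\dots,2,1,1), & r&=N-1, & \nu&=1.
\end{aligned}
$$

Here $|\delta|\le\delta_0$, where $\delta_0\le1/8$ is a small number depending only on $N$.

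The ground states have $\sigma_1^z=-1$ for $\delta>0$ and $\sigma_1^z=+1$ for $\delta<0$. The wrong value of $\sigma_1^z$ costs at least $2|\delta|$. In Model I the ground state is unique for $\delta\ne0$.

The range of (13) is at most $5N$, so a shift and a division by 5 put it in $\mathcal C_N$. This changes $c$, $\epsilon$ and $\tau$ by bounded factors only, and we work with (13) as it stands. Let $p_\delta(t)$ be the probability that $\sigma_1^z=+1$.

The exponents can be anticipated as follows. An avoided crossing occurs at $\Gamma^\nu\sim|\delta|$, with a gap of order $\Gamma^r$ and a relative slope of order $\Gamma^{\nu-1}$. The Landau–Zener formula then suggests $|\dot\Gamma|\lesssim\Gamma^{2N-1}$ in Model I and $\tau\gtrsim|\delta|^{-(2N-3)}$ in Model II. The next two lemmas, proved in Appendices 3–5, make this rigorous for arbitrary schedules.

**Lemma 3.** *For each $\kappa>0$ there is a $\Gamma_0>0$, depending only on $N$ and $\kappa$, with the following property. Suppose $\Gamma(t)\le\Gamma_0$ for $t_0<t<\tau$, where $\tau\le\infty$. For any state at $t_0$ and all finite $t\in[t_0,\tau]$,*

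$$
|p_\delta(t)-p_\delta(t_0)|\le A/\kappa+\ell(\delta), \tag{14}
$$

*where the function $\ell\ge0$ satisfies, for $0<b\le\delta_0$,*

$$
\int_{-b}^b\ell(\delta)\,d\delta\le A\kappa\int_{t_0}^{\tau}\Gamma(t)^{2r}\,\mathbf 1[\Gamma(t)^\nu\le24b]\,dt. \tag{15}
$$

**Lemma 4.** *Suppose $0<\Gamma_0\le\Gamma(t)\le\Gamma_1$ for $t_1<t<t_0$, where $t_0-t_1\le\tau$, and let the state at $t_1$ be independent of $\delta$. If $0<a<b\le\delta_0$ and $\tau b^{2N-2}\le1$, then*

$$
\left|\int_a^b\frac{p_{-\delta}(t_0)-p_\delta(t_0)}{\delta}\,d\delta\right|\le C, \tag{16}
$$

*where $C$ depends only on $N$, $\Gamma_0$ and $\Gamma_1$.*

Lemma 3 says that, for most $\delta$, the first spin is frozen at weak field unless enough time is spent there. Lemma 4 says that the preceding stage cannot detect the sign of $\delta$ over many scales of $|\delta|$.

*Proof of Theorem 1(b).* We use Model I and $\kappa=c^{-(N-1)}$. Fix $t_0$ such that $\Gamma(t)\le\min(\Gamma_0,c\,t^{-1/(2N-2)})$ for $t>t_0$. The time integral in (15), with $\tau=\infty$, is at most

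$$
\int_0^\infty\min\left(24b,\ c^2t^{-1/(N-1)}\right)^Ndt=24Nb\,c^{2N-2}.
$$

Every interval $(0,b)$ therefore contains a $\delta$ with $\ell(\delta)+\ell(-\delta)\le Ac^{N-1}$.

Changing $\delta$ perturbs the Hamiltonian by an operator of norm $|\delta|$, so $|p_{\pm\delta}(t_0)-p_0(t_0)|\le2bt_0$. For small $b$ we obtain

$$
|p_{\pm\delta}(t)-p_0(t_0)|\le Ac^{N-1}\qquad(t\ge t_0).
$$

If $p_0(t_0)\ge1/2$, the chain with $+\delta$ satisfies (10). Otherwise the chain with $-\delta$ does. ∎

*Proof of Theorem 2(b).* We use Model II and choose $\kappa$ with $A/\kappa\le\eta/4$, which fixes $\Gamma_0$. Take $\Gamma_1>\max(\Gamma_0,5N)$. Let $t_1\le t_0$ be the times at which the schedule passes $\Gamma_1$ and $\Gamma_0$, with the value $\tau$ if this has not happened by then.

By (6) and (7), rescaled to the range $5N$, the state at $t_1$ is within $5N/\Gamma_1$ of $|+\rangle$ up to a phase. We fix $\Gamma_1$ so large that replacing it by $|+\rangle$ changes every probability by at most $\eta/4$, and we make this replacement.

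The assumed success probability now gives $p_{-\delta}(\tau)-p_\delta(\tau)\ge3\eta/2$ for $\epsilon\le\delta\le\delta_0$. By (14),

$$
p_{-\delta}(t_0)-p_\delta(t_0)\ge\eta-\ell(\delta)-\ell(-\delta). \tag{17}
$$

Let $C$ be the constant in (16), and put $L=e^{(C+1)/\eta}$ and $\epsilon_0=\delta_0/L$. If $\tau(L\epsilon)^{2N-2}>1$, then (12) already holds. Otherwise we integrate (17) against $d\delta/\delta$ from $\epsilon$ to $L\epsilon$. Equations (15) and (16) give

$$
C+1=\eta\log L\le C+\epsilon^{-1}A\kappa\,(24L\epsilon)^{2N-2}\,\tau .
$$

Since $\kappa$ and $L$ depend only on $N$ and $\eta$, this is (12). ∎

## V. SUMMARY AND DISCUSSIONS

The quantum counterpart of the logarithmic cooling law is $\Gamma=c\,t^{-1/(2N-2)}$. A large $c$ makes the error small for all problems at once, whereas a small $c$ or a faster decay fails on some chain. At a prescribed accuracy $\epsilon$, the optimal time is of order $\epsilon^{-(2N-3)}$ for QA and at least exponential in $1/\epsilon$ for SA. The advantage observed for eight spins in Ref. [4] thus holds as a worst-case theorem for every $N\ge3$.

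The two theorems also clarify the role of $c/\sqrt t$. For any fixed problem its error becomes arbitrarily small as $c$ grows, and for a fixed accuracy it is optimal up to a constant. No single $c$ works for all problems, because the competing minima may be arbitrarily close in energy.

These statements compare two annealing methods in the worst case. They do not say that QA wins on each instance, and they imply no advantage over other classical algorithms. The constant in Theorem 2(b) depends strongly on $N$, so that bound concerns small $\epsilon$ at fixed size.

Two questions remain. Theorem 1 places the threshold value of $c$ between a constant and a multiple of $N$, and its true order is unknown to us. Our converses also use monotonicity. Whether an oscillating field, chosen independently of the problem, can achieve a better exponent is open.

## APPENDIX: TECHNICAL DERIVATIONS

We write $V(y)$ for the total variation of a function $y$ on the interval under consideration. When a schedule has jumps, integrals along it are understood in the Stieltjes sense, with the variation across each jump included.

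### 1. Ground-state estimates

We prove Lemma 1 by the path method for Poincaré inequalities [18], used for adiabatic optimization in Ref. [19].

The matrix $N-\mathcal H$ has nonnegative entries, and its eigenvalue on $\phi$ is at most $N(1+\Gamma)$. Between configurations $x,y$ at Hamming distance $k$, its $k$th power has an entry of at least $k!\,\Gamma^k$. Hence

$$
\phi(y)\ge k!\,N^{-k}q^k\phi(x)\ge e^{-N}q^k\phi(x). \tag{A1}
$$

Let $x\sim x'$ denote ordered pairs of neighbors. The first inequality with $k=1$ gives $m=\sum_{x\sim x'}\phi(x)\phi(x')\ge q$.

For a real function $g$, the eigenvalue equation gives

$$
\mathcal E\equiv\langle\phi g|\mathcal H-E|\phi g\rangle=\frac\Gamma2\sum_{x\sim x'}\phi(x)\phi(x')[g(x)-g(x')]^2 .
$$

Take a shortest path of length $k$ from $x$ to $y$, and apply (A1) from both ends. Every edge $(z,z')$ of the path has $\Gamma\phi(z)\phi(z')\ge e^{-2N}q^k\phi(x)\phi(y)$. Put $s^2=q^{-(N-1)}\mathcal E$. The Cauchy–Schwarz inequality along the path gives

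$$
\sqrt{\phi(x)\phi(y)}\,|g(x)-g(y)|\le As\qquad(y\ne-x). \tag{A2}
$$

It follows that, for $x\sim x'$ and *every* $y$,

$$
\sqrt{\phi(x)\phi(x')}\;\phi(y)\,|g(x)-g(y)|\le As. \tag{A3}
$$

For $y\ne-x$ this follows from (A2) and $\phi\le1$. For $y=-x$ we apply (A2) to the pairs $(x,x')$ and $(x',y)$, neither of which is antipodal.

Now suppose $\phi g\perp\phi$, that is, $\sum_y\phi(y)^2g(y)=0$. Multiplying (A3) by $\phi(y)$ and summing over $y$ gives the first of the following bounds. Combining it with (A3) gives the second:

$$
\sqrt{\phi(x)\phi(x')}\,|g(x)|\le As,\qquad \sqrt{\phi(x)\phi(x')}\;\phi(y)|g(y)|\le As .
$$

We square the second bound and sum over $x\sim x'$ and $y$. The result is $m\|\phi g\|^2\le As^2$, which is the gap estimate in (5).

The first bound gives

$$
|\langle\phi g|X|\phi\rangle|\le As\sum_{x\sim x'}\sqrt{\phi(x)\phi(x')}\le As\sqrt m .
$$

For $\phi g=RX\phi$ the left side equals $\mathcal E=\|R^{1/2}X\phi\|^2$, so $\|R^{1/2}X\phi\|\le A\sqrt m\,q^{-(N-1)/2}$. Therefore

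$$
\|w\|\le\Delta^{-3/2}\|R^{1/2}X\phi\|\le\frac{A}{m\,q^{2N-2}} .
$$

For $\Gamma\ge N$, Weyl's inequality gives $\Delta\ge2\Gamma-N\ge\Gamma$. Also $\phi'=\Gamma^{-1}R(\mathcal H_0-N/2)\phi$ and $\|\mathcal H_0-N/2\|\le N/2$. These facts imply (6). ∎

### 2. Adiabatic estimate

The integration by parts below is standard [7]. The usual loss of a further power of the gap is avoided because eigenvectors of a linear pencil are algebraic functions and cannot oscillate often.

**Lemma 5.** *Let $Y(\Gamma)=Y_0+\Gamma Y_1$ be real symmetric of order $n$, with a simple eigenvalue $z(\Gamma)$ continuous on an interval. Let $y(\Gamma)$ be real analytic there, with $y^2=Q_1(\Gamma,z)/Q_2(\Gamma,z)$. Assume that $Q_1,Q_2$ are polynomials of degree at most $D$ and that $Q_2\ne0$ along the curve. Then $V(y)\le2nD\sup|y|$.*

*Proof.* Since $z$ is analytic, the curve $(\Gamma,z(\Gamma))$ lies in the zero set of one irreducible factor of $\det(z-Y)$, of degree at most $n$. If this factor divides $Q_1-s^2Q_2$ for some real $s$, then $y$ is constant. Otherwise Bézout's theorem shows that $y$ takes each value $s$ at most $nD$ times. The variation is the integral of this multiplicity over $s$. ∎

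The eigenprojector is

$$
P=\frac{\operatorname{adj}(z-Y)}{\partial_z\det(z-Y)},
$$

so the lemma applies with $D\le2n$ to any entry of $P$ minus a constant. For $Y=\mathcal H$ and $z=E$, we have

$$
R=(\mathcal H-E+P)^{-1}-P,\qquad w(x)^2=(R^2XPXR^2)_{xx}.
$$

By Cramer's rule the lemma applies to each component of $\Gamma^kw$, with $n=2^N$ and $D=O(4^N)$. Summing over components gives

$$
V(\Gamma^kw)\le A\sup\Gamma^k\|w\|. \tag{A4}
$$

To prove Lemma 2, remove the dynamical phase, so that $i\dot\psi=(\mathcal H-E)\psi$. By unitarity, the distance from $\psi$ to a trial vector $\chi(t)$ grows at most at the rate $\|i\dot\chi-(\mathcal H-E)\chi\|$. The choice $\chi=\phi$ gives (7).

For $\chi=\phi+i\dot\Gamma w$, the identity $(\mathcal H-E)w=\phi'$ gives

$$
i\dot\chi-(\mathcal H-E)\chi=-\frac{d}{dt}(\dot\Gamma w).
$$

Thus $d(t_b)-d(t_a)\le2\sup\|\dot\Gamma w\|+V(\dot\Gamma w)$. Since $\dot\Gamma w=-\omega\Gamma^kw$ and $V(\omega)\le\sup\omega$, the product rule and (A4) yield (8). ∎

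### 3. Free-fermion form of the chain

Add two spins without transverse field, frozen at $\sigma_0^z=1$ and $\sigma_{N+1}^z=-1$. Following Ref. [20], define the Majorana operators $\gamma_1,\dots,\gamma_{2N+2}$ by

$$
\gamma_{2j}=\Big(\prod_{0\le i<j}\sigma_i^x\Big)\sigma_j^z,\qquad \gamma_{2j+1}=\Big(\prod_{0\le i<j}\sigma_i^x\Big)\sigma_j^y .
$$

Then $B_j=i\gamma_{2j+1}\gamma_{2j+2}$ and $\sigma_j^x=i\gamma_{2j}\gamma_{2j+1}$.

Let $M$ be the real symmetric tridiagonal matrix of order $2N+2$ with zero diagonal and off-diagonal entries

$$
(J_0,\Gamma,J_1,\Gamma,\dots,\Gamma,J_N).
$$

The Heisenberg equation for $\xi_l=i^{-l}\gamma_l$ is $i\dot\xi=2M\xi$. The matrix $G_{ll'}=\frac12\langle\xi_l\xi_{l'}^\dagger\rangle$ therefore satisfies

$$
\dot G=-2i[M,G],\qquad 0\le G\le1,\qquad p_\delta=\operatorname{tr}\Pi G. \tag{A5}
$$

Here $\Pi$ projects on $u_0=(1,1,0,\dots,0)^{\rm T}/\sqrt2$. The bounds on $G$ follow from the anticommutation relations.

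### 4. Case of weak field

We prove Lemma 3. Call the sites $2j+1,2j+2$ cell $j$. At $\Gamma=0$ this cell has the eigenvalues $\pm J_j$. For $\Gamma,|\delta|\le1/8$, the matrix $M$ has exactly $N-r+2$ eigenvalues in the window $(1/2,3/2)$.

*Approximate eigenvectors.* The restriction of $M$ to cells $0,\dots,r-1$ has one eigenvalue $\lambda$ in the window. It is separated from the rest of that spectrum by at least $1/2$. Its unit eigenvector $u$ equals $u_0$ at $\Gamma=0$ and obeys $\|\partial_\Gamma u\|\le2$.

The restriction to cells $1,\dots,N$ does not depend on $\delta$. It has $N-r+1$ eigenvalues $\mu_i$ in the window, with unit eigenvectors $v_i$. We extend $u$ and $v_i$ by zero.

Let $M_S$ be the restriction to cells $1,\dots,r-1$, all of which have $J_j\ge2$. On these cells $u=-\Gamma u_2(M_S-\lambda)^{-1}|3\rangle$. In the Neumann series in $\Gamma$, at least $r-2$ steps are needed to reach the last cell, so $|u_{2r}|\le A\Gamma^{r-1}$. The same argument from the other side gives $|(v_i)_3|\le A\Gamma^{r-1}$. Hence

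$$
\|(M-\lambda)u\|\le A\Gamma^r,\qquad\|(M-\mu_i)v_i\|\le A\Gamma^r. \tag{A6}
$$

*Resonances.* Analytic perturbation theory gives

$$
\lambda=J_0-\frac{J_0\,\Gamma^2}{2(4-J_0^2)}+O(\Gamma^3),
$$

together with $\mu=1-\Gamma^2/16+O(\Gamma^3)$ in Model I and $\mu_\pm=1\pm\Gamma/2+O(\Gamma^2)$ in Model II. For sufficiently small $\delta_0$ and $\Gamma$, the detunings $D_i=\lambda-\mu_i$ therefore satisfy

$$
D_i|_{\Gamma=0}=-\delta,\qquad\partial_\delta D_i\le-\tfrac12,\qquad|\partial_\Gamma D_i|\ge\tfrac16\Gamma^{\nu-1}. \tag{A7}
$$

We may assume that $\kappa$ exceeds four times the constant in (A6), since otherwise (14) is trivial. Choose $\Gamma_0\le1/\kappa$ so small that (A7) holds and $\kappa r\Gamma_0^{r-\nu}\le1/24$. Call $(\Gamma,\delta)$ *resonant* if $|D_i|<\kappa\Gamma^r$ for some $i$. Equation (A7) has three consequences:

(i) The functions $D_i\pm\kappa\Gamma^r$ are monotone in $\Gamma$. For fixed $\delta$, the range $(0,\Gamma_0]$ thus splits into at most five intervals, each wholly resonant or wholly nonresonant.

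(ii) For fixed $\Gamma$, the resonant values of $\delta$ have measure at most $8\kappa\Gamma^r$.

(iii) Resonance requires $\Gamma^\nu\le24|\delta|$, because $|D_i+\delta|\ge\Gamma^\nu/12$.

*Evolution.* The monotone schedule traverses each interval in (i) at most once. Let $Q(\Gamma)$ be a smooth family of projectors on such an interval. Differentiating $\operatorname{tr}QG$ and using (A5), we see that $p_\delta$ changes during the traversal by at most

$$
A\left(\sup\|Q-\Pi\|+V(Q)+\int\|[M,Q]\|\,dt\right). \tag{A8}
$$

On a resonant interval we take $Q=uu^{\rm T}$. The first two terms are at most $A\Gamma_0\le A/\kappa$, and the commutator is at most $A\Gamma^r$ by (A6).

On a nonresonant interval, the numbers $\lambda$ and $\mu_i$ are mutually separated by at least $\kappa\Gamma^r$. For the pair $\mu_\pm$ this follows from $\mu_+-\mu_-\ge\Gamma/2$. By (A6), each of these numbers lies within $\kappa\Gamma^r/4$ of an eigenvalue of $M$. Those eigenvalues are distinct and exhaust the window.

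There is thus one simple eigenvalue near $\lambda$, and all others are at least $\kappa\Gamma^r/2$ away from $\lambda$. We take its projector as $Q$. The commutator vanishes, and (A6) gives $\|Q-\Pi\|\le A/\kappa$. Lemma 5, applied to the entries of $Q-\Pi$, gives $V(Q)\le A/\kappa$.

While $\Gamma=0$, the probability $p_\delta$ is constant. Adding the contributions proves (14) with

$$
\ell(\delta)=A\int_{t_0}^\tau\Gamma(t)^r\,\mathbf 1[(\Gamma(t),\delta)\text{ is resonant}]\,dt .
$$

Integration over $\delta$, using (ii) and (iii), gives (15). ∎

### 5. Case of intermediate field

We prove Lemma 4. The propagator is continuous in the $L^1$ norm of the schedule. We may therefore assume that $\Gamma$ decreases smoothly and strictly from $\Gamma_1$ to $\Gamma_0$.

A symmetric tridiagonal matrix with nonzero off-diagonal entries has simple eigenvalues. Thus $M=S\Lambda S^{\rm T}$, with $S$ orthogonal, $\Lambda$ diagonal, and both real analytic on the rectangle $[\Gamma_0,\Gamma_1]\times[-\delta_0,\delta_0]$. In this basis the single-particle evolution has the generator $-2i\Lambda+|\dot\Gamma|W$, where $W=S^{\rm T}\partial_\Gamma S$.

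Expand the propagator in powers of $W$ and use the field as the integration variable. The $k$th term of a matrix element is a sum over $(2N+2)^{k+1}$ index sequences and an integral over a simplex of volume $(\Gamma_1-\Gamma_0)^k/k!$. The integrand is a product of $k$ entries of $W$, two entries of $S$, and a factor $e^{i\Phi(\delta)}$. Here

$$
\Phi(\delta)=-2\int_{t_1}^{t_0}\Lambda_{l(t)}(\Gamma(t),\delta)\,dt,
$$

with a piecewise constant index $l(t)$.

The product of entries and its $\delta$-derivative are bounded by $(k+2)C^{k+2}$. The series therefore converges absolutely, with a bound independent of the schedule. Since $G(t_1)$ does not depend on $\delta$, Eq. (A5) gives a representation

$$
p_\delta(t_0)=\int h_\zeta(\delta)\,e^{i\Phi_\zeta(\delta)}\,d\pi(\zeta). \tag{A9}
$$

The positive measure $\pi$ is independent of $\delta$ and has mass at most $C$. The amplitudes satisfy $|h_\zeta|,|\partial_\delta h_\zeta|\le1$, and the real phases satisfy $|\partial_\delta^{2N-2}\Phi_\zeta|\le C\tau$.

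Up to sign, the integral in (16) is the integral of (A9) against $d\delta/\delta$ over $a<|\delta|<b$. Replace $h_\zeta(\delta)$ by $h_\zeta(0)$, and replace $\Phi_\zeta$ by its Taylor polynomial of degree $2N-3$. The total error is at most $C(b+\tau b^{2N-2})\le C$.

It remains to apply the estimate of Stein and Wainger [21]:

$$
\left|\int_{a<|s|<b}e^{iQ(s)}\,\frac{ds}{s}\right|\le C_n \tag{A10}
$$

for all $0<a<b$ and all real polynomials $Q$ of degree at most $n$. With $n=2N-3$ this proves (16).

For completeness we recall the induction behind (A10). The integral vanishes for constant $Q$. Otherwise rescale $s$ so that the leading coefficient is $\pm1$. On $|s|\le1$, dropping the leading term costs at most 2 and lowers the degree. On $|s|\ge1$, van der Corput's lemma [22] bounds $\int e^{iQ}ds$ over any interval by a constant depending only on the degree, and an integration by parts completes the estimate. ∎

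### 6. Case of thermal annealing

Take $0<h\le1/4$ and, up to an additive constant,

$$
\mathcal H_0=-\tfrac12\sigma_1^z\sigma_2^z-h\sigma_1^z-\tfrac12\sum_{j\ge3}\sigma_j^z .
$$

This chain belongs to $\mathcal C_N$. Its unique ground state has all spins up, and $\sigma_1^z=-1$ costs at least $2h$.

Put $\beta=1/T$ and $\theta_\pm=\tanh[\beta(\frac12\pm h)]$, and define $a=(\theta_+-\theta_-)/2$ and $b=(\theta_++\theta_-)/2$. The rates (3) give closed equations for the first two magnetizations, both initially zero:

$$
\dot m_1=-m_1+a+b\,m_2,\qquad\dot m_2=-m_2+\tanh(\beta/2)\,m_1 .
$$

From $1-\tanh y=2/(1+e^{2y})$ we obtain $a\le e^{-\beta/2}$ and $a\le(1-b)\tanh(2\beta h)$. In particular, $a\le(1-b)\eta$ whenever $T\ge2h/\eta$.

The cross coefficients in these equations are nonnegative, so the comparison principle applies. By the bounds on $a$, setting both magnetizations equal to the right side of the following inequality gives a supersolution. Hence

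$$
m_1(t)\le\eta+\int_0^t e^{-1/(2T(t'))}\,\mathbf 1[T(t')<2h/\eta]\,dt' .
$$

The ground-state probability is at most $(1+m_1)/2$. For a power-law schedule, the integral up to infinity tends to zero as $h\to0$, which proves the first part of the Proposition.

For the second part take $h=\epsilon$. Then $P^\epsilon_{\rm SA}\le(1+m_1)/2$ as well, and the integral is at most $\tau e^{-\eta/(4\epsilon)}$. Success with probability $\frac12+\eta$ requires the integral to be at least $\eta$. ∎

## REFERENCES

[1] S. Kirkpatrick, C. D. Gelatt, and M. P. Vecchi, Science **220**, 671 (1983).

[2] S. Geman and D. Geman, IEEE Trans. Pattern Anal. Mach. Intell. **6**, 721 (1984).

[3] B. Hajek, Math. Oper. Res. **13**, 311 (1988).

[4] T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).

[5] R. D. Somma, C. D. Batista, and G. Ortiz, Phys. Rev. Lett. **99**, 030603 (2007).

[6] S. Morita and H. Nishimori, J. Phys. Soc. Jpn. **76**, 064002 (2007); J. Math. Phys. **49**, 125210 (2008).

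[7] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[8] Y. Kimura and H. Nishimori, arXiv:2207.12096 (2022).

[9] A. Elgart and G. A. Hagedorn, J. Math. Phys. **53**, 102202 (2012).

[10] J. Cunningham, arXiv:2612.04827 (2026).

[11] M. H. S. Amin and V. Choi, Phys. Rev. A **80**, 062326 (2009).

[12] B. Altshuler, H. Krovi, and J. Roland, Proc. Natl. Acad. Sci. USA **107**, 12446 (2010).

[13] D. Roberts, L. Cincio, A. Saxena, A. Petukhov, and S. Knysh, arXiv:1909.00322 (2019).

[14] J. Côté, F. Sauvage, M. Larocca, M. Jonsson, L. Cincio, and T. Albash, arXiv:2212.02624 (2022).

[15] M. Werner, M. Jonsson, A. García-Sáez, A. Riera, and T. Albash, arXiv:2606.09706 (2026).

[16] A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon, and N. Chancellor, PRX Quantum **2**, 010338 (2021).

[17] D. A. Huse and D. S. Fisher, Phys. Rev. Lett. **57**, 2203 (1986).

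[18] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[19] M. Jarret and S. P. Jordan, arXiv:1405.7552 (2014).

[20] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[21] E. M. Stein and S. Wainger, Studia Math. **35**, 101 (1970).

[22] E. M. Stein, *Harmonic Analysis* (Princeton University Press, Princeton, 1993), Chap. VIII.
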